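\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exms}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\exmsymbol}{\hfill$\circ$}
\newcommand{\nset}{\mathbb{N}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\pos}{\mathrm{Pos}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}

\journal{arXiv}
\title{Generators of $K$-Positivity Preserving Semi-Groups\\ on Arbitrary Closed Sets}
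\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every closed $K\subseteq\rset^n$ we determine all linear maps $A$ on $\rset[x_1,\dots,x_n]$ such that $e^{tA}$ exists and preserves non-negativity on $K$ for all $t\geq 0$ (Theorem \ref{thm:main}).
No bound on the degrees of the coefficients of $A$ is assumed.
The description consists of a L\'evy--Khinchin formula with a boundary condition at each point of $K$, and a growth condition at infinity.
The growth condition is automatic if $A$ preserves degrees, if $K$ is compact, or if $n=1$.
For $n\geq 2$ it cannot be omitted on any unbounded convex set with interior points, in particular not on $\rset^n$ (Theorem \ref{thm:counter}).
This solves a problem of di Dio and Schm\"udgen, who settled the degree preserving case on $\rset^n$.
We also answer their question on preservers with constant coefficients in the negative.
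\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\rset^n$ be closed and write $\rset[x]=\rset[x_1,\dots,x_n]$.
A linear map on $\rset[x]$ which leaves the cone
\[\pos(K) := \{f\in\rset[x] \mid f\geq 0\ \text{on}\ K\}\]
invariant is a \emph{$K$-positivity preserver}.
Every linear map $A:\rset[x]\to\rset[x]$ has a unique expansion
\begin{equation}\label{eq:A}
A = \sum_{\alpha\in\nset_0^n} \frac{a_\alpha}{\alpha!}\cdot\partial^\alpha \qquad\text{with}\quad a_\alpha\in\rset[x],
\end{equation}
see e.g.\ \cite[Lemma 2.3]{netzer10}.
It is a $K$-positivity preserver if and only if $(a_\alpha(y))_{\alpha}$ is a $(K-y)$-moment sequence for each $y\in K$.
This is due to Borcea \cite{borcea11} for $K=\rset^n$ and to di Dio and Schm\"udgen \cite[Thm.\ 4.5]{dds} in general.

We are concerned with the infinitesimal version of this result.
Its natural domain is the following set.

\begin{dfn}
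By $\fg$ we denote the set of all linear maps $A:\rset[x]\to\rset[x]$ such that
\[V_f := \operatorname{span}\{A^k f \mid k\in\nset_0\}\]
is finite dimensional for every $f\in\rset[x]$.
We call $A$ a \emph{$K$-generator} if $A\in\fg$ and $e^{tA}\pos(K)\subseteq\pos(K)$ for all $t\geq 0$.
\end{dfn}

Here $e^{tA}f$ is given by the matrix exponential on $V_f$.
By \cite[Thm.\ 3.3]{didioSoS} the set $\fg$ consists precisely of those $A$ for which $e^{tA}$ is well-defined on $\rset[x]$.
It contains the \emph{degree preserving} maps, i.e., those with $\deg a_\alpha\leq|\alpha|$ for all $\alpha$, but it is much larger and not even a vector space.
We treat two questions:
\begin{enumerate}[I)]
\item Which $A\in\fg$ are $K$-generators?
\item Can this be decided for each $y\in K$ separately from the sequence $(a_\alpha(y))_\alpha$, as it can for $K$-positivity preservers?
\end{enumerate}

For $K=\rset^n$ question (I) was answered by a L\'evy--Khinchin formula, in \cite{didioConst} for constant coefficients and in \cite[Thm.\ 5.12]{dds} for degree preserving maps.
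For other sets $K$ the paper \cite{dds} gives a sufficient condition, shows that it is not necessary, and poses (I) as an open problem.
A reformulation in terms of the positivity of resolvents holds for all $A\in\fg$ \cite[Thm.\ 6.3]{didioSoS}.
The review \cite[Sec.\ 6]{didioReview} from 2026 records that an explicit description beyond degree preserving maps on $\rset^n$ is open.

There are related results in harmonic analysis and probability.
R\"osler \cite[Sec.\ 2]{roesler99} characterized the degree lowering $\rset^n$-generators by a minimum principle.
For compact $K$ and degree preserving $A$ with $A1=0$, Cuchiero, Larsson, and Svaluto-Ferro \cite[Thm.\ 2.3 and 2.8]{cls18} showed that this principle is equivalent to well-posedness of the martingale problem, and that it implies a L\'evy type representation in the spirit of Courr\`ege \cite{courrege}.
For $K=[0,1]$ they also found the boundary conditions which make the representation sufficient \cite[Lemma 4.1]{cls18}.
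Boundary conditions on general closed sets are known from the invariance theory of stochastic differential equations, under regularity assumptions on the coefficients \cite{bardi02,abijaber17}.
We borrow the second order normal cone from there.

We answer (I) for all closed $K$ and all $A\in\fg$.
For degree preserving maps the answer to (II) is yes on every $K$.
For general $A\in\fg$ it depends on $K$: among convex sets with interior points it is yes exactly when $K$ is compact or $n=1$.
In particular, \cite[Thm.\ 5.12]{dds} extends to all of $\fg$ for $n=1$ and for no other $n$.

Section \ref{sec:prelim} fixes notation and tools.
In Section \ref{sec:levy} we prove a L\'evy--Khinchin formula on closed sets, and Section \ref{sec:generators} contains the answer to (I).
Question (II) is treated in Section \ref{sec:line} for $n=1$ and in Section \ref{sec:counter} for $n\geq 2$.
Section \ref{sec:const} settles the other open problem of \cite{dds}.
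We close with a summary in Section \ref{sec:summary}.

Throughout, $K$ is non-empty, $|\cdot|$ is the Euclidean norm, and $\rho(x):=1+|x|^2$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Minimum Principle}

For a real sequence $s=(s_\alpha)_{\alpha\in\nset_0^n}$ let $L_s$ be the linear functional on $\rset[z_1,\dots,z_n]$ with $L_s(z^\alpha)=s_\alpha$.
For $A$ as in (\ref{eq:A}), Taylor's formula gives
\begin{equation}\label{eq:taylor}
(Af)(y) = L_{s}\big(f(y+\,\cdot\,)\big) \qquad\text{with}\quad s=(a_\alpha(y))_{\alpha\in\nset_0^n}.
\end{equation}

\begin{dfn}
A linear map $A$ satisfies the \emph{minimum principle on $K$} if $(Af)(y)\geq 0$ whenever $f\in\pos(K)$, $y\in K$, and $f(y)=0$.
\end{dfn}

This property, the set $\fg$, and the notion of a $K$-generator are compatible with affine changes of coordinates.

\subsection{Positive Functionals and Semi-Algebraic Functions}

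We use three classical results.
For the first two see e.g.\ \cite[Ch.\ 1 and 3]{schmudBook}.

\begin{prop}[M.\ Riesz]\label{prop:riesz}
Let $\cE$ be a real vector space, $\cF$ a subspace, and $\cC$ a convex cone with $\cE=\cF+\cC$.
Every linear functional on $\cF$ which is non-negative on $\cF\cap\cC$ has a linear extension to $\cE$ which is non-negative on $\cC$.
\end{prop}

For real numbers $s_0,s_1,\dots$ we put
\[\cH_{2m}(s):=(s_{i+j})_{i,j=0}^m \qquad\text{and}\qquad \cH_{2m+1}(s):=(s_{i+j+1})_{i,j=0}^m.\]

\begin{prop}[Stieltjes]\label{prop:stieltjes}
If $\cH_k(s)\succeq 0$ for all $k\in\nset_0$, then $s$ is the moment sequence of a measure on $[0,\infty)$.
\end{prop}

\begin{prop}[{\cite[Prop.\ 2.6.2]{bcr}}]\label{prop:bound}
The absolute value of a continuous semi-algebraic function on $\rset^m$ is bounded by a polynomial.
\end{prop}

\section{The L\'evy--Khinchin Formula on Closed Sets}
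\label{sec:levy}

In this section $S\subseteq\rset^n$ is closed and $0\in S$.
Later we take $S=K-y$.

\begin{dfn}
Let $N(S)$ be the set of all pairs $(p,Q)$ of a vector $p\in\rset^n$ and a real symmetric $n\times n$ matrix $Q$ such that
\[p\cdot z+\tfrac12 z^TQz\geq 0\]
for all $z\in S$ in some neighborhood of $0$.
\end{dfn}

\begin{dfn}\label{dfn:levy}
Let $s=(s_\alpha)_{\alpha\in\nset_0^n}$ be a real sequence and $b:=(s_{e_1},\dots,s_{e_n})$.
We call $s$ an \emph{$S$-L\'evy sequence} if there are a real symmetric matrix $\Sigma=(\sigma_{i,j})_{i,j=1}^n\succeq 0$ and a Borel measure $\nu$ on $S\setminus\{0\}$, with $\int|z|^k\,\diff\nu<\infty$ for all $k\geq 2$, such that
\begin{equation}\label{eq:LK}
\begin{aligned}
s_{e_i+e_j} &= \sigma_{i,j}+\int z_iz_j\,\diff\nu(z) &&\text{for}\ i,j=1,\dots,n,\\
s_\alpha &= \int z^\alpha\,\diff\nu(z) &&\text{for}\ |\alpha|\geq 3,
\end{aligned}
\end{equation}
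and such that every $(p,Q)\in N(S)$ fulfills the \emph{boundary condition}
\begin{equation}\label{eq:boundary}
\int|p\cdot z|\,\diff\nu(z)<\infty \qquad\text{and}\qquad \int p\cdot z\,\diff\nu(z)\leq p\cdot b+\tfrac12\tr(\Sigma Q).
\end{equation}
\end{dfn}

There is no condition on $s_0$.

\begin{thm}\label{thm:levy}
For a real sequence $s$ the following are equivalent:
\begin{enumerate}[(i)]
\item $L_s(f)\geq 0$ for all $f\in\pos(S)$ with $f(0)=0$.
\item $s$ is an $S$-L\'evy sequence.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii):
The pair $(\Sigma,\nu)$ need not be determined by (\ref{eq:LK}).
To find one which also satisfies (\ref{eq:boundary}) we first extend $L_s$.

Let $\cR$ be the space of continuous functions $g:\rset^n\to\rset$ of polynomial growth with $g(z)=o(|z|^2)$ as $z\to 0$.
Let $\cF$ be the space of polynomials vanishing at $0$, and set
\[\cE:=\cF+\cR,\qquad \cC:=\{g\in\cE\mid g\geq 0\ \text{on}\ S\},\qquad h_m(z):=|z|^2+|z|^{2m}.\]
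Each $g\in\cE$ satisfies $g(z)\geq\nabla g(0)\cdot z-c\,h_m(z)$ on $\rset^n$ for some $c>0$ and $m\in\nset$.
Hence $\cE=\cF+\cC$.
By Proposition \ref{prop:riesz}, $L_s|_\cF$ extends to a linear functional $L$ on $\cE$ with $L\geq 0$ on $\cC$.
On $C_c(\rset^n\setminus\{0\})\subseteq\cR$ it is given by a Radon measure $\nu$ on $\rset^n\setminus\{0\}$.
Since $L$ annihilates all functions vanishing on $S$, this measure is concentrated on $S\setminus\{0\}$.

Choose $\chi_k\in C_c(\rset^n\setminus\{0\})$ with $0\leq\chi_k\leq 1$ and $\chi_k(z)=1$ for $1/k\leq|z|\leq k$.
If $g\in\cC$, then $g-g\chi_k\in\cC$, so $\int g\chi_k\,\diff\nu\leq L(g)$.
Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\int g\,\diff\nu\leq L(g)\qquad\text{for all}\ g\in\cC.
\end{equation}
In particular all $h_m$, and hence all $|z|^k$ with $k\geq 2$, are integrable.

Let $g\in\cR$ and take $m$ with $g=o(h_m)$ at infinity.
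Then $|g-g\chi_k|\leq\varepsilon_k h_m$ with $\varepsilon_k\to 0$, and so $|L(g)-L(g\chi_k)|\leq\varepsilon_kL(h_m)\to 0$.
By dominated convergence,
\begin{equation}\label{eq:rest}
g\in L^1(\nu)\quad\text{and}\quad\int g\,\diff\nu=L(g)\qquad\text{for all}\ g\in\cR.
\end{equation}
This contains the second line of (\ref{eq:LK}).
We define $\Sigma$ by the first line.
Applying (\ref{eq:fatou}) to $g(z)=(v\cdot z)^2$ with $v\in\rset^n$ shows $\Sigma\succeq 0$.

Now let $(p,Q)\in N(S)$ and $q(z):=p\cdot z+\frac12z^TQz$.
Choose $\chi\in C_c(\rset^n)$ with $\chi=1$ near $0$ and $q\chi\geq 0$ on $S$.
Then $q(1-\chi)\in\cR$ and $q\chi\in\cC$.
By (\ref{eq:fatou}) and (\ref{eq:rest}) the function $q$ is integrable and
\[\int q\,\diff\nu\leq L(q)=p\cdot b+\tfrac12\tr(\Sigma Q)+\tfrac12\int z^TQz\,\diff\nu(z).\]
Subtracting the last integral gives (\ref{eq:boundary}).

(ii) $\Rightarrow$ (i):
Let $f\in\pos(S)$ with $f(0)=0$, and put $p:=\nabla f(0)$ and $Q:=\nabla^2f(0)$.
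Then $(p,Q+\varepsilon I)\in N(S)$ for all $\varepsilon>0$.
Letting $\varepsilon\to 0$ shows that (\ref{eq:boundary}) holds for $(p,Q)$.
With (\ref{eq:LK}) we get
\[L_s(f)=p\cdot b+\tfrac12\tr(\Sigma Q)+\int\big(f(z)-p\cdot z\big)\,\diff\nu(z)\geq\int f\,\diff\nu\geq 0.\qedhere\]
\end{proof}

\begin{exms}\label{exm:boundary}
\begin{enumerate}[(a)]
\item If $0$ is an interior point of $S$, then $N(S)=\{(0,Q)\mid Q\succeq 0\}$ and (\ref{eq:boundary}) always holds.

\item If $0$ is isolated in $S$, then $N(S)$ contains all pairs.
So (\ref{eq:boundary}) says that $\Sigma=0$ and $b=\int z\,\diff\nu(z)$.

\item Suppose $S=\{g\geq 0\}$ near $0$, where $g$ is $C^2$, $g(0)=0$, and $\eta:=\nabla g(0)\neq 0$.
Put $H:=\nabla^2g(0)$.
Then the boundary condition is equivalent to
\[\Sigma\eta=0,\qquad \eta\cdot z\in L^1(\nu),\qquad \int\eta\cdot z\,\diff\nu(z)\leq\eta\cdot b+\tfrac12\tr(\Sigma H).\]
Indeed, the Taylor expansion of $g-\frac M2g^2$ shows $(\eta,H-M\eta\eta^T+\varepsilon I)\in N(S)$ for all $M,\varepsilon>0$, which gives necessity.
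Conversely, let $(p,Q)\in N(S)$.
The first and second order conditions for a constrained minimum give $p=\tau\eta$ with $\tau\geq 0$, and $Q-\tau H\succeq 0$ on $\eta^\perp$.
So $\Sigma\eta=0$ implies $\tr(\Sigma Q)\geq\tau\tr(\Sigma H)$.
\exmsymbol
\end{enumerate}
\end{exms}

Theorem \ref{thm:levy} and (\ref{eq:taylor}) yield the following.

\begin{cor}\label{cor:L}
A linear map $A$ as in (\ref{eq:A}) satisfies the minimum principle on $K$ if and only if
\begin{equation}\label{eq:L}
(a_\alpha(y))_{\alpha\in\nset_0^n}\ \text{is a $(K-y)$-L\'evy sequence for every}\ y\in K.\tag{L}
\end{equation}
\end{cor}

\section{Generators of $K$-Positivity Preserving Semi-Groups}
\label{sec:generators}

For $w\in\pos(K)$ we set
\[\cO_K(w):=\{f\in\rset[x]\mid |f|\leq c\,w\ \text{on}\ K\ \text{for some}\ c>0\}.\]
Since $\cO_{\rset^n}(\rho^d)=\rset[x]_{\leq 2d}$, these spaces generalize the filtration by degree.

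Inequalities of the form $Aw\leq\lambda w$ are the classical Lyapunov criterion against explosion of a Markov process \cite{khas}, and the implication ``(ii) $\Rightarrow$ (i)'' below is the usual barrier argument.
On $\rset[x]$ the criterion turns out to be necessary too, with polynomial $w$.

\begin{thm}\label{thm:main}
Let $K\subseteq\rset^n$ be closed and let
\[A=\sum_{\alpha\in\nset_0^n}\frac{a_\alpha}{\alpha!}\cdot\partial^\alpha\in\fg.\]
Then the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is a $K$-generator.

\item $A$ satisfies (\ref{eq:L}), and for every $d\in\nset$ there are $w\in\rset[x]$ and $\lambda\in\rset$ with
\begin{equation}\label{eq:G}
w\geq\rho^d\qquad\text{and}\qquad Aw\leq\lambda w\qquad\text{on}\ K.\tag{G}
\end{equation}

\item $A$ satisfies (\ref{eq:L}), and for every $d\in\nset$ there is a $w\in\rset[x]$ with $w\geq\rho^d$ on $K$ and $A\cO_K(w)\subseteq\cO_K(w)$.
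\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (iii):
Let $f\in\pos(K)$ vanish at $y\in K$.
The function $t\mapsto(e^{tA}f)(y)$ is non-negative on $[0,\infty)$ and vanishes at $0$.
Hence $(Af)(y)\geq 0$, and (\ref{eq:L}) follows from Corollary \ref{cor:L}.

Let $d\in\nset$, $V:=V_{\rho^d}$, and $\cC:=V\cap\pos(K)$.
Then $\cC$ is a closed convex cone in the finite dimensional space $V$.
For $\lambda$ larger than an operator norm of $A|_V$ put
\[w_0:=\int_0^\infty e^{-\lambda t}e^{tA}\rho^d\,\diff t\in\cC,\qquad\text{so that}\qquad \lambda w_0-Aw_0=\rho^d.\]
We claim that $w_0$ is an interior point of $\cC$ in $V$.
Otherwise there is a linear functional $\ell\neq 0$ on $V$ with $\ell\geq 0$ on $\cC$ and $\ell(w_0)=0$.
Then the continuous non-negative function $t\mapsto\ell(e^{tA}\rho^d)$ vanishes on $[0,\infty)$.
Differentiating at $0$ gives $\ell(A^k\rho^d)=0$ for all $k$, i.e., $\ell=0$.
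This contradiction proves the claim.

Hence $w_0-\delta\rho^d\in\cC$ for some $\delta>0$, and $w:=w_0/\delta$ satisfies (\ref{eq:G}).
For $t\geq 0$ we obtain
\[e^{\lambda t}w-e^{tA}w=\int_0^te^{\lambda(t-r)}e^{rA}(\lambda w-Aw)\,\diff r\in\pos(K).\]
If $|f|\leq cw$ on $K$, then $|e^{tA}f|\leq c\,e^{tA}w\leq c\,e^{\lambda t}w$ on $K$.
So the curve $(e^{tA}f)_{t\geq 0}$ lies in the finite dimensional space $V_f\cap\cO_K(w)$, and so does its derivative $Af$ at $t=0$.

(iii) $\Rightarrow$ (ii):
We have $Aw\in\cO_K(w)$.

(ii) $\Rightarrow$ (i):
Let $f\in\pos(K)$.
Choose $d$ such that all elements of $V_f$ have degree less than $2d$, and take $w$ and $\lambda$ from (\ref{eq:G}).
For $\varepsilon,T>0$ put
\[v_t:=e^{tA}f+\varepsilon e^{(\lambda+1)t}w\qquad\text{and}\qquad Z:=\{(t,y)\in[0,T]\times K\mid v_t(y)\leq 0\}.\]
The coefficients of $e^{tA}f$ are bounded on $[0,T]$ and $w\geq\rho^d$ on $K$.
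Therefore $Z$ is compact.

Assume $Z\neq\emptyset$ and take $(t_0,y)\in Z$ with $t_0$ minimal.
Since $v_0>0$ on $K$ we have $t_0>0$.
Since $v_t>0$ on $K$ for $t<t_0$ we have $v_{t_0}\in\pos(K)$, $v_{t_0}(y)=0$, and $\partial_tv_t(y)|_{t=t_0}\leq 0$.
On the other hand, $(Av_{t_0})(y)\geq 0$ by Corollary \ref{cor:L}, and hence
\[\partial_tv_t(y)\big|_{t=t_0}=(Av_{t_0})(y)+\varepsilon e^{(\lambda+1)t_0}\big((\lambda+1)w-Aw\big)(y)>0.\]
This contradiction shows $Z=\emptyset$.
Letting $\varepsilon\to 0$ gives $e^{tA}f\in\pos(K)$ for $t\in[0,T]$, and $T$ was arbitrary.
\end{proof}

\begin{rem}
There is no need to search for $w$: by the proof it suffices to test the multiples of $(\lambda-A|_{V})^{-1}\rho^d$ for one large $\lambda$.
Also, for $K=\rset^n$ the spaces $\cO_K(w)$ are finite dimensional, so (iii) implies $A\in\fg$.
In this case (iii) characterizes the generators among \emph{all} linear maps.
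\exmsymbol
\end{rem}

For weights $\gamma\in\nset^n$ let $\rset[x]^\gamma_{\leq m}$ be the span of all $x^\alpha$ with $\gamma\cdot\alpha\leq m$.

\begin{cor}\label{cor:auto}
Let $K\subseteq\rset^n$ be closed and let $A$ be linear.
Assume one of the following:
\begin{enumerate}[(a)]
\item $\deg a_\alpha\leq|\alpha|$ for all $\alpha\in\nset_0^n$.
\item There is a $\gamma\in\nset^n$ with $A\rset[x]^\gamma_{\leq m}\subseteq\rset[x]^\gamma_{\leq m}$ for all large $m$.
\item $K$ is compact and $A\in\fg$.
\end{enumerate}
Then $A$ is a $K$-generator if and only if (\ref{eq:L}) holds.
\end{cor}
\begin{proof}
In all cases $A\in\fg$, so only (\ref{eq:G}) has to be checked.
In case (c) take for $w$ a large constant.
Case (a) is contained in (b) with $\gamma=(1,\dots,1)$.

In case (b) let $m$ be a large multiple of $2\gamma_1\cdots\gamma_n$ and $w:=1+\sum_ix_i^{m/\gamma_i}$.
From $|x_i|\leq w^{\gamma_i/m}$ we get $|x^\alpha|\leq w$ whenever $\gamma\cdot\alpha\leq m$.
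Since $Aw\in\rset[x]^\gamma_{\leq m}$, it follows that $Aw\leq\lambda w$ for some $\lambda$.
For large $m$ a multiple of $w$ dominates $\rho^d$.
\end{proof}

\begin{exms}
\begin{enumerate}[(a)]
\item For $K=\rset^n$ there is no boundary condition by Example \ref{exm:boundary} (a), and Corollary \ref{cor:auto} (a) is \cite[Thm.\ 5.12]{dds}.

\item For $K=[0,\infty)$, condition (\ref{eq:L}) asks for (\ref{eq:LK}) with $\nu_y$ on $[-y,\infty)\setminus\{0\}$, and at $y=0$ also for $\Sigma(0)=0$ and $a_1(0)\geq\int z\,\diff\nu_0(z)$.
For the unit ball the conditions at $|y|=1$ are
\[\Sigma(y)y=0\qquad\text{and}\qquad y\cdot b(y)+\tfrac12\tr\Sigma(y)\leq\int y\cdot z\,\diff\nu_y(z).\]
This includes $-x\partial_x$ on the half-line and the rotations of the ball, the two examples in \cite[Rem.\ 5.13 and 5.14]{dds} which the sufficient condition given there misses.

\item The map $\partial_1^2+x_1^4\partial_2^2$ is not degree preserving.
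It is an $\rset^2$-generator by Corollary \ref{cor:auto} (b) with $\gamma=(1,2)$.
\exmsymbol
\end{enumerate}
\end{exms}

\section{Generators in One Variable}
\label{sec:line}

Even for $n=1$ an element of $\fg$ may raise the degree of infinitely many monomials \cite[Sec.\ 4]{didioSoS}.
We show that (\ref{eq:L}) on an unbounded set rules this out.

\begin{thm}\label{thm:line}
Let $K\subseteq\rset$ be closed and unbounded, and let $A:\rset[x]\to\rset[x]$ be linear.
Then the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is a $K$-generator.
\item $A\in\fg$ and (\ref{eq:L}) holds.
\item $A\rset[x]_{\leq d}\subseteq\rset[x]_{\leq d}$ for all large $d$ and (\ref{eq:L}) holds.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:main} gives (i) $\Rightarrow$ (ii), and Corollary \ref{cor:auto} (b) gives (iii) $\Rightarrow$ (i).

(ii) $\Rightarrow$ (iii):
If $K$ is unbounded in both directions put $J:=\rset$ and $\delta:=2$.
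Otherwise we may assume $K\subseteq J:=[0,\infty)$, and we put $\delta:=1$.
Thus $u^k\geq 0$ on $J$ for all $k\in\delta\nset_0$.

Consider the Laurent polynomials $r_k:=x^{-k}Ax^k$.
By their degree we mean the largest exponent, with $\deg 0=-\infty$.
Let
\[m:=\limsup_{k\to\infty}\,\deg r_k.\]
If $m\leq 0$, then $\deg Ax^k\leq k$ for all large $k$ and (iii) follows.
It remains to exclude $m=\infty$ and $0<m<\infty$.

For $y\in K\setminus\{0\}$ define a linear functional on $\rset[u]$ by $\Lambda_y(u^k):=r_k(y)$.
Then $\Lambda_y(g)=(Af)(y)$ with $f(x)=g(x/y)$.
So the minimum principle gives
\begin{equation}\label{eq:Lambda}
\Lambda_y(g)\geq 0\qquad\text{for all}\ g\in\pos(J)\ \text{with}\ g(1)=0.
\end{equation}

\emph{Case $m=\infty$.}
Put $q_k:=r_{k+2}-2r_{k+1}+r_k$ and $d_k:=\deg q_k$.
Each $r_j$ is a linear combination of $r_0,r_1,q_0,\dots,q_{j-2}$, so $(d_k)_k$ is unbounded above.
We have $q_k(y)=\Lambda_y(u^k(u-1)^2)$.
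For $k\in\delta\nset_0$ the functional $g\mapsto\Lambda_y(u^k(u-1)^2g)$ is non-negative on squares by (\ref{eq:Lambda}).
Hence $q_k\geq 0$ and, by the Cauchy--Schwarz inequality, $q_{k+j}^2\leq q_kq_{k+2j}$ on $K\setminus\{0\}$.
As $K$ is unbounded,
\begin{equation}\label{eq:convex}
2d_{k+j}\leq d_k+d_{k+2j}\qquad\text{for all}\ k\in\delta\nset_0\ \text{and}\ j\in\nset.
\end{equation}
Taking $j=1$ shows that $(d_k)_{k\in\delta\nset_0}$ is unbounded above.
Taking $j=\delta$ shows that this subsequence is convex, so it is eventually strictly increasing.
Using $j=1$ once more we find
\[d_k>\max\{0,\deg r_0,\deg r_1,d_0,\dots,d_{k-1}\}\qquad\text{for all large}\ k\in\delta\nset.\]
For these $k$ we have $\deg r_{k+2}=d_k>\deg r_j$ for all $j<k+2$.
Therefore $A$ maps every polynomial of degree $k+2$ to one of degree $k+2+d_k$.
Moreover $d_k\in\delta\nset$, because $q_k\geq 0$ on $K\setminus\{0\}$.
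So the argument can be iterated, and $\deg A^ix^{k+2}\to\infty$ as $i\to\infty$.
This contradicts $A\in\fg$.

\emph{Case $0<m<\infty$.}
Choose an even $k_0$ with $\deg r_k\leq m$ for all $k\geq k_0$, and let $c_k$ be the coefficient of $x^m$ in $r_k$.
Infinitely many $c_k$ are non-zero.
If $k$ is large and $c_k\neq 0$, then $A$ maps every polynomial of degree $k$ to one of degree $k+m$.
To contradict $A\in\fg$ it therefore suffices to find arbitrarily large $k$ with
\begin{equation}\label{eq:progression}
c_{k+im}\neq 0\qquad\text{for all}\ i\in\nset_0.
\end{equation}
On $u^{k_0}\rset[u]$ define $\Lambda(u^k):=c_k$.
Then $y^{-m}\Lambda_y(g)\to\Lambda(g)$ as $|y|\to\infty$ in $K$.
Letting $y\to+\infty$ shows that (\ref{eq:Lambda}) holds for $\Lambda$ on $u^{k_0}\rset[u]$.
We will use that a convex real sequence with infinitely many zeros is eventually zero.

Let $\delta=1$.
Testing with $u^k(u-1)^2$ shows that $(c_k)_{k\geq k_0}$ is convex.
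So it has only finitely many zeros, and (\ref{eq:progression}) holds for all large $k$.

Let $\delta=2$ and let $m$ be odd.
Letting $y\to-\infty$ shows that (\ref{eq:Lambda}) also holds for $-\Lambda$.
Hence $\Lambda(u^{k_0}(u-1)^2g)=0$ for all squares $g$, and so for all $g\in\rset[u]$.
Thus $(c_k)_{k\geq k_0}$ is affine, and again (\ref{eq:progression}) holds for all large $k$.

Let $\delta=2$ and let $m$ be even.
Testing with $u^{2i}(u^2-1)^2$ shows that $(c_{2i})_{2i\geq k_0}$ is convex.
If it has finitely many zeros, then (\ref{eq:progression}) holds for all large even $k$.
Otherwise we enlarge $k_0$ such that $c_k=0$ for all even $k\geq k_0$.
For these $k$ we have $\Lambda(u^k(u-1)^2(u+1)^2)=0$, and the Cauchy--Schwarz inequality gives
\[0=\Lambda\big(u^k(u-1)^2(u+1)\big)=c_{k+3}-c_{k+2}-c_{k+1}+c_k=c_{k+3}-c_{k+1}.\]
So $c_k$ has the same value for all odd $k>k_0$, and this value cannot be zero.
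Hence (\ref{eq:progression}) holds for all large odd $k$.
\end{proof}

\begin{rem}
In (iii) one cannot require all $d$.
For $N\in\nset$ the map $Af:=f(0)\cdot x^{2N}$ satisfies $e^{tA}f=f+tf(0)x^{2N}$.
So it is an $\rset$-generator with $A1=x^{2N}$.
\exmsymbol
\end{rem}

\section{The Growth Condition in Several Variables}
\label{sec:counter}

One might expect from Theorem \ref{thm:line} that (\ref{eq:L}) and the mere existence of $e^{tA}$ always imply (\ref{eq:G}).
This fails even if $e^{tA}f$ is a polynomial in $t$ for every $f$.

\begin{thm}\label{thm:counter}
Let $n\geq 2$ and let $K\subseteq\rset^n$ be closed, convex, and unbounded with non-empty interior.
Then there is a linear map $A:\rset[x]\to\rset[x]$ such that
\begin{enumerate}[(i)]
\item $A1=0$ and (\ref{eq:L}) holds,
\item for every $f\in\rset[x]$ there is a $j\in\nset$ with $A^jf=0$, in particular $A\in\fg$, and
\item there is no $t>0$ for which $e^{tA}$ is a $K$-positivity preserver.
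\end{enumerate}
\end{thm}

The map $A$ will consist of a drift and two kinds of jumps.
The moments of the jump sizes are chosen one after another, and the freedom in each new moment is used to annihilate the monomials one at a time.
We need four lemmas.
We write $x=(\xi,\theta)\in\rset\times\rset^{n-1}$ and
\[W:=[0,1]^{n-1},\qquad e_1:=(1,0,\dots,0)\in W,\qquad P_N(\theta):=(2+|\theta|^2)^N.\]

\begin{lem}\label{lem:coordinates}
Let $K$ be as in Theorem \ref{thm:counter}.
In suitable affine coordinates there is an $R\geq 2$ such that
\begin{equation}\label{eq:geometry}
(u\xi,c)\in K\qquad\text{for all}\ (\xi,\theta)\in K,\ u\geq R,\ \text{and}\ c\in W.
\end{equation}
\end{lem}
\begin{proof}
Since $K$ is closed, convex, and unbounded there is a $v\neq 0$ with $K+[0,\infty)v\subseteq K$.
If $K+\rset v\subseteq K$, then we may assume $K=\rset\times K'$ with $W\subseteq K'$, and $R=2$ works.

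Otherwise $y-tv\notin K$ for some $y\in K$ and $t>0$.
Separating this point from $K$ gives an affine function $\xi$ with $\xi\geq 1$ on $K$ which increases strictly in direction $v$.
Complete it by affine coordinates $\theta$ which are constant in direction $v$.
As $K$ has an interior point, we can translate and scale $\theta$ such that $\{\xi_0\}\times W\subseteq K$ for some $\xi_0$.
Then $[\xi_0,\infty)\times W\subseteq K$, and $R=\max\{2,\xi_0\}$ works.
\end{proof}

We fix these coordinates and $R$.
For $k,j\in\nset_0$ we define maps on $\rset[\theta]$ by
\[D_kh:=\big((R-1)k-1-|\theta|^2\big)h+(e_1-\theta)\cdot\nabla h\]
and $D_{k,j}:=D_{k+2j-2}\cdots D_{k+2}D_k$, where $D_{k,0}$ is the identity.
Each $D_k$ raises the degree of a non-zero polynomial by exactly $2$.

\begin{lem}\label{lem:ell}
There is a continuous function $\omega>0$ on $W$ such that the functional $\ell(h):=\int_Wh(c)\omega(c)\,\diff c$ has the following properties: $\ell(1)=1$, and for all $k\in\nset_0$ and $h\in\rset[\theta]\setminus\{0\}$ there is a $j\in\nset_0$ with $\ell(D_{k,j}h)\neq 0$.
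\end{lem}
\begin{proof}
Fix $k\in\nset_0$ and $d\in\nset$.
Let $M:=\dim\rset[\theta]_{\leq d}$ and let $U$ be the dual space of $\rset[\theta]_{\leq d+2M}$.
Consider the pairs $(h,l)$ with $h$ in a Euclidean unit sphere of $\rset[\theta]_{\leq d}$, $l\in U$, and $l(D_{k,j}h)=0$ for $j=0,\dots,M$.
The $M+1$ polynomials $D_{k,j}h$ have different degrees, so they are linearly independent.
Hence these pairs form a smooth manifold of dimension
\[(M-1)+(\dim U-M-1)<\dim U.\]
Its projection $Z_{k,d}\subseteq U$ is therefore a null set, and it is closed since the sphere is compact.

The continuous linear map $C(W)\to U$ which sends a density to its functional is surjective, because no non-zero polynomial vanishes on $W$.
So it is open, and the preimage of $Z_{k,d}$ is closed and nowhere dense.
By Baire's theorem some $\omega$ in the open set $\{\omega\in C(W)\mid\omega>0\}$ avoids all these countably many preimages.
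It remains to normalize $\omega$.
\end{proof}

Let $\varphi=(\varphi_0,\dots,\varphi_k)$ be polynomials in $\rset[\theta]$ with $\varphi_0=1$, and put
\[\tilde\varphi_j:=\sum_{i=0}^j\binom ji(-R)^{j-i}\varphi_i.\]
We call $\varphi$ \emph{admissible} if $\cH_j(\tilde\varphi(\theta))$ is positive definite for all $j\leq k$ and all $\theta\in\rset^{n-1}$.
If all initial segments of an infinite sequence $(\varphi_j)_j$ are admissible, then by Proposition \ref{prop:stieltjes} and a shift by $R$ each $(\varphi_j(\theta))_j$ is the moment sequence of a probability measure on $[R,\infty)$.
We set
\[m_k:=\int_R^\infty u^ke^{R-u}\,\diff u.\]
The constants $(m_0,\dots,m_k)$ are admissible, since they are the moments of a measure with a positive density on $[R,\infty)$.

\begin{lem}\label{lem:extend}
Let $k\in\nset$ and let $(\varphi_0,\dots,\varphi_{k-1})$ be admissible.
For all large $N$ each of the following choices makes $(\varphi_0,\dots,\varphi_k)$ admissible:
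\begin{enumerate}[(i)]
\item $\varphi_k=P_N$.
\item $\varphi_k=p+c|\theta|^2P_N$ for given $c>0$ and $p\in\rset[\theta]$ with $p(0)=m_k$, provided that $\varphi_j(0)=m_j$ for all $j<k$.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $\varphi_k$ enters $\cH_k(\tilde\varphi)$ only in the last diagonal entry, with coefficient $1$.
Deleting the last row and column leaves the positive definite matrix $\cH_{k-2}(\tilde\varphi)$, or nothing if $k=1$.
By taking the Schur complement, admissibility means $\varphi_k>F$ on $\rset^{n-1}$, where $F$ is a continuous rational function and $F(\theta)$ depends only on $\varphi_0(\theta),\dots,\varphi_{k-1}(\theta)$.
By Proposition \ref{prop:bound}, $F$ is bounded by a polynomial.
This gives (i).

In (ii) we have $F(0)<m_k=p(0)$.
So $p>F$ on a ball $|\theta|<\varepsilon$.
Outside this ball $c|\theta|^2P_N\geq c\varepsilon^2P_N>F-p$ for all large $N$.
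\end{proof}

We will construct two admissible sequences $(\varphi_k)_k$ and $(\psi_k)_k$, always subject to $\varphi_k(0)=m_k$.
With $\ell$ from Lemma \ref{lem:ell} they define maps on $\rset[\theta]$ by
\begin{equation}\label{eq:B}
B_kh:=D_kh+h(0)\cdot\varphi_k+\ell(h)\cdot|\theta|^2\psi_k.
\end{equation}

\begin{lem}\label{lem:kill}
Let $k\in\nset$ and $h\in\rset[\theta]$, and suppose $\varphi_j$ and $\psi_j$ have been chosen for $j<k$.
Then both sequences can be continued by finitely many terms such that $B_{k+2i}\cdots B_{k+2}B_kh=0$ for some $i\in\nset_0$.
\end{lem}
\begin{proof}
By a \emph{move} we mean the following: choose $\varphi_k$ and $\psi_k$, choose any $\varphi_{k+1}$ and $\psi_{k+1}$ by Lemma \ref{lem:extend}, and replace $(k,h)$ by $(k+2,B_kh)$.
We have to get from $h\neq 0$ to $0$ in finitely many moves.

The value
\[\tau_k(h):=(B_kh)(0)=\partial_{\theta_1}h(0)+\kappa_kh(0),\qquad\kappa_k:=(R-1)k-1+m_k,\]
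does not depend on our choices.
If $h(0)\neq 0$ and $r\in\rset[\theta]$ satisfies $r(0)=\tau_k(h)$, then for every large $N$ there is a move with
\begin{equation}\label{eq:move}
B_kh=r+h(0)\cdot|\theta|^2P_N.
\end{equation}
Indeed, fix any admissible $\psi_k$ and use Lemma \ref{lem:extend} (ii) with $c=1$ and
\[p=\big(r-D_kh-\ell(h)|\theta|^2\psi_k\big)/h(0),\]
which satisfies $p(0)=m_k$.

\emph{Step 1: We reach $h(0)\neq 0$.}
As long as $h(0)=\ell(h)=0$, every move gives $B_kh=D_kh$.
By Lemma \ref{lem:ell} we arrive at $h(0)\neq 0$ or $\ell(h)\neq 0$ after finitely many moves.
If $h(0)=0\neq\ell(h)$, take $\psi_k=P_N$ with $N$ so large that the coefficient of $\theta_1^2$ in $B_kh$ is non-zero.
After this move $t\mapsto h(te_1)$ has order $o\leq 2$ at $t=0$.
If $o\in\{1,2\}$, then
\[(B_kh)(te_1)=(1-t)\frac{\diff}{\diff t}h(te_1)+O(t^o),\]
so any move lowers the order by one.
After at most two further moves $h(0)\neq 0$.

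\emph{Step 2: We reach $h(0)\neq 0$ and $\tau_k(h)\neq 0$.}
Suppose $h(0)\neq 0$ and $\tau_k(h)=0$.
By (\ref{eq:move}) we can move to $g=\theta_1+h(0)|\theta|^2P_N$.
Any further move gives a polynomial $\tilde g=B_{k+2}g$ with
\[\tilde g(te_1)=1+\big(2^{N+1}h(0)+(R-1)(k+2)-2\big)t+O(t^2).\]
So $\tilde g(0)=1$, and $\tau_{k+4}(\tilde g)\neq 0$ if $N$ was chosen large enough.

\emph{Step 3: We reach $0$.}
Let $h(0)\neq 0$ and $\beta:=\tau_k(h)\neq 0$.
Use (\ref{eq:move}) with $r=\beta-(1+\kappa_{k+2})\beta\theta_1$.
Then $g:=B_kh$ satisfies $g(0)=\beta$ and $\tau_{k+2}(g)=-\beta$.
By (\ref{eq:move}) again we can move to
\[\tilde g:=B_{k+2}g=-\beta+\kappa_{k+4}\beta\theta_1+\beta|\theta|^2P_N.\]
Since $\ell(|\theta|^2P_N)\to\infty$, we can take $N$ so large that $c:=\ell(\tilde g)/\beta>0$.
We have $\tilde g(0)=-\beta$ and $\tau_{k+4}(\tilde g)=0$.
Hence $p:=D_{k+4}\tilde g/\beta$ satisfies $p(0)=m_{k+4}$.
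By Lemma \ref{lem:extend}, for large $M$ we may choose $\varphi_{k+4}=p+c|\theta|^2P_M$ and $\psi_{k+4}=P_M$.
Then
\[B_{k+4}\tilde g=\beta p-\beta\big(p+c|\theta|^2P_M\big)+c\beta|\theta|^2P_M=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We define $A$ by
\[A(\xi^kh):=\xi^{k+2}B_kh\qquad\text{for}\ k\in\nset_0\ \text{and}\ h\in\rset[\theta],\]
where the two sequences in (\ref{eq:B}) are built as follows.

Start with $\varphi_0=\psi_0=1$ and run through an enumeration of all monomials $\xi^j\theta^\alpha$.
When $\xi^j\theta^\alpha$ is reached, only finitely many terms have been chosen.
Take $k=j+2i$, $i\in\nset_0$, larger than all their indices, and continue both sequences up to the index $k-1$ by Lemma \ref{lem:extend}.
This determines $A^i(\xi^j\theta^\alpha)=\xi^kh$.
Now continue them by Lemma \ref{lem:kill}.
Then a power of $A$ annihilates $\xi^j\theta^\alpha$, whatever is chosen later.
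In this way we obtain two infinite sequences, and (ii) holds.

(i):
We have $B_01=-1-|\theta|^2+1+|\theta|^2=0$, i.e., $A1=0$.
For fixed $\theta$ let $\mu_\theta$ and $\mu_\theta'$ be probability measures on $[R,\infty)$ with moments $\varphi_k(\theta)$ and $\psi_k(\theta)$.
Checking on $f=\xi^kh$ shows
\begin{align*}
(Af)(\xi,\theta)=\xi^2\bigg[&\big((R\xi,e_1)-(\xi,\theta)\big)\cdot\nabla f(\xi,\theta)+\int\big(f(u\xi,0)-f(\xi,\theta)\big)\,\diff\mu_\theta(u)\\
&+|\theta|^2\int\!\!\int_W\big(f(u\xi,c)-f(\xi,\theta)\big)\,\omega(c)\,\diff c\,\diff\mu'_\theta(u)\bigg].
\end{align*}
Let $f\in\pos(K)$ vanish at $(\xi,\theta)\in K$.
By (\ref{eq:geometry}) both integrals are non-negative.
By (\ref{eq:geometry}) and convexity the segment from $(\xi,\theta)$ to $(R\xi,e_1)$ lies in $K$, so the first term is non-negative too.
Hence (\ref{eq:L}) holds by Corollary \ref{cor:L}.

(iii):
Assume that $e^{tA}$ is a $K$-positivity preserver for some $t>0$.
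Let $i$ be maximal with $A^i\xi^2\neq 0$ and write $A^i\xi^2=\xi^kg$ with $k=2i+2$.
Then $g\neq 0$ and $B_kg=0$.
Since $e^{jtA}\xi^2\in\pos(K)$ for all $j\in\nset$, we have
\[\xi^kg=\lim_{j\to\infty}\frac{i!}{(jt)^i}\,e^{jtA}\xi^2\in\pos(K).\]
By (\ref{eq:geometry}) the set $K$ contains $\{\xi_0\}\times W$ for some $\xi_0\neq 0$.
So $g\geq 0$ on $W$ and $\ell(g)>0$.
Since $(R-1)k\geq 2$ and $\varphi_k,\psi_k>0$, evaluating at $e_1$ gives the contradiction
\[0=(B_kg)(e_1)=\big((R-1)k-2\big)g(e_1)+g(0)\varphi_k(e_1)+\ell(g)\psi_k(e_1)>0.\qedhere\]
\end{proof}

Combining Corollary \ref{cor:auto} (c), Theorem \ref{thm:line}, and Theorem \ref{thm:counter} we obtain the following.

\begin{cor}\label{cor:convex}
Let $K\subseteq\rset^n$ be closed and convex with non-empty interior.
Then the following are equivalent:
\begin{enumerate}[(i)]
\item Every $A\in\fg$ which satisfies (\ref{eq:L}) is a $K$-generator.
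\item $K$ is compact or $n=1$.
\end{enumerate}
\end{cor}

\begin{rem}
On the sets of Theorem \ref{thm:counter} no other pointwise condition can replace (\ref{eq:L}).
Fix $y=(\xi_0,\theta_0)\in K$.
In the integral formula for $A$ replace the two factors $\xi^2$ and $|\theta|^2$ and the two measures by their values at $y$.
The resulting map $A'$ is degree preserving and satisfies the minimum principle, so it is a $K$-generator by Corollary \ref{cor:auto} (a).
Since $(A'f)(y)=(Af)(y)$ for all $f$, the coefficients of $A$ and $A'$ agree at $y$ by (\ref{eq:taylor}).
\exmsymbol
\end{rem}

\section{$K$-Positivity Preservers with Constant Coefficients}
\label{sec:const}

Following \cite{dds}, put $D(s):=\sum_\alpha\frac{s_\alpha}{\alpha!}\partial^\alpha$ and $K^\sharp:=\{c\in\rset^n\mid c+K\subseteq K\}$.
If $s$ is a $K^\sharp$-moment sequence, then $D(s)$ is a $K$-positivity preserver.
The converse is proved in \cite{dds} for determinate $s$ and for several classes of sets, and \cite[Open Problem 7.1]{dds} asks whether it always holds.
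It does not.
We use the classical fact that a band-limited function is integrated exactly by sampling it on a lattice.

\begin{prop}\label{prop:sharp}
There is a sequence $s$ with $s_{2e_1}>0$ such that $D(s)$ is a $K$-positivity preserver for every closed $K\supseteq\zset^n$.
For $K=\rset^n\setminus(0,1)^n$ it is not a $K^\sharp$-moment sequence.
\end{prop}
\begin{proof}
Write $\hat F(v)=\int F(z)e^{-\mathrm{i}v\cdot z}\,\diff z$.
Take a real even function $\chi\neq 0$ in $C_c^\infty((-\pi,\pi)^n)$ and put $\phi:=\hat\chi^2$.
Then $\phi\neq 0$ is a non-negative Schwartz function and $\hat\phi$ is supported in $(-2\pi,2\pi)^n$.
Let $s_\alpha:=\int z^\alpha\phi(z)\,\diff z$, so that $s_{2e_1}>0$.

For $f\in\rset[x]$ and $y\in\rset^n$ the Fourier transform of $x\mapsto f(x)\phi(x-y)$ is supported in the same cube.
So Poisson's summation formula gives
\[(D(s)f)(y)=\int f(x)\phi(x-y)\,\diff x=\sum_{k\in\zset^n}f(k)\phi(k-y).\]
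Hence $D(s)\pos(\zset^n)\subseteq\pos(\rset^n)$, which proves the first statement.

Let $K=\rset^n\setminus(0,1)^n$.
If $c\in K^\sharp$, then $(0,1)^n-c\subseteq(0,1)^n$, i.e., $c=0$.
So every $K^\sharp$-moment sequence has $s_{2e_1}=0$.
\end{proof}

\section{Summary}
\label{sec:summary}

Theorem \ref{thm:main} describes the $K$-generators for every closed $K\subseteq\rset^n$ among all maps $A$ for which $e^{tA}$ exists.
This solves \cite[Open Problem 7.2]{dds}.
The $(K-y)$-moment sequences which describe preservers are replaced by the $(K-y)$-L\'evy sequences of Definition \ref{dfn:levy}, and the growth condition (\ref{eq:G}) is added.

Condition (\ref{eq:G}) can be dropped for degree preserving maps on any $K$, and for all $A\in\fg$ if $K$ is compact or $n=1$ (Corollary \ref{cor:auto} and Theorem \ref{thm:line}).
By Corollary \ref{cor:convex} it is needed on all remaining convex sets with interior points.
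Proposition \ref{prop:sharp} gives a negative answer to \cite[Open Problem 7.1]{dds}.

The maps in Theorem \ref{thm:counter} have infinite order, and the construction depends on this.
We do not know whether such examples exist without jumps.

\begin{open}
Let $n\geq 2$ and let $A\in\fg$ be a differential operator of order two which satisfies (\ref{eq:L}) on $\rset^n$.
Is (\ref{eq:G}) automatic?
\end{open}

\end{document}
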